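\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\d}{\mathrm d}
\renewcommand{\gg}{\mathfrak{g}}
\renewcommand{\tt}{\mathfrak{t}}
\renewcommand{\aa}{\mathfrak{a}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tr}{tr}

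\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{problem}{Open Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Regularity and compactness]{Regularity of Twisted Poisson and Dirac\\ Manifolds of Compact Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact twisted presymplectic groupoid is regular as soon as its 2-form is non-degenerate or closed. Crainic, Fernandes and Mart\'inez Torres obtained this conclusion when both conditions hold. In particular, every twisted Poisson manifold of compact type is regular. More generally, a twisted Dirac manifold of compact type is regular if and only if a class in $H^3(M,\R)$, which depends only on the homotopy class of its Lagrangian subbundle, vanishes. Otherwise its singularities are those of an affine root system. These results extend to a class of compact integrable Dirac manifolds that need not have a proper integration, or even closed leaves. Examples show that none of the conditions defining this class can be omitted.
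\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The subject of this paper is a rigidity phenomenon in Poisson and Dirac geometry: compactness can force a structure to be \emph{regular}, i.e., to have all its leaves of the same dimension. Let $(M,L)$ be a Dirac manifold twisted by a closed 3-form $\phi$ \cite{SW01}. When $L$ is integrable, its global counterpart is a twisted presymplectic groupoid $(\cG,\Omega)\tto M$ \cite{BCWZ}. The multiplicative 2-form $\Omega$ may have a kernel, and its differential is $\s^*\phi-\t^*\phi$. Following \cite{CFM-I}, one says that $(M,L)$ is of \textbf{compact type} if $\cG$ can be chosen compact.

Crainic, Fernandes and Mart\'inez Torres proved that compact \emph{symplectic} groupoids are regular \cite[Theorem 11.1]{CFM}. Their argument uses both properties of a symplectic form. Closedness makes the volume of the leaves a polynomial on the leaf space, and non-degeneracy ensures that this polynomial is not zero. Some hypothesis is necessary, since the leaves of the Cartan-Dirac structure of a compact Lie group are its conjugacy classes. We will show that either property suffices.

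\begin{maintheorem}\label{thm:1}
A compact twisted presymplectic groupoid $(\cG,\Omega)$ is regular if $\Omega$ is non-degenerate or if $\Omega$ is closed. In particular, all twisted Poisson manifolds of compact type, and all untwisted Dirac manifolds of compact type, are regular.
\end{maintheorem}

In \cite[Section 11.4]{CFM} it is stated that regularity fails for twisted Poisson structures, with the Cartan-Dirac structure of $\SU(2)$ as a counterexample. However, that structure is not the graph of a bivector along the conjugacy class of trace zero (Example \ref{ex:Cartan}).

Theorem \ref{thm:1} comes from an exact criterion for regularity, which does not require a proper integration. We say that $(M,L)$ is \textbf{locally of proper type} if its isotropy Lie algebras $\gg_x$ are of compact type and all have the same rank, called the \emph{corank} of $L$. We say that $(M,L)$ is \textbf{admissible} if $M$ is compact and connected, $L$ is integrable and locally of proper type, and at least one of the following holds:
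\begin{enumerate}[(a)]
\item the leaves form a singular Riemannian foliation for some metric on $M$;
\item the leaf space is Hausdorff;
\item the corank is one.
\end{enumerate}
Connected manifolds of compact type are admissible. So is every compact connected twisted Dirac manifold integrated by a Riemannian groupoid (Section \ref{sec:Riemannian}). A constant Poisson structure with dense leaves on a 3-torus, and its product with a Cartan-Dirac structure, are admissible but not of compact type.

A metric on $M$ turns the Lagrangian subbundle $L$ into an orthogonal automorphism of $TM$. Its Chern-Simons class
\[ \tau(L)\in H^3(M,\R) \]
is the de Rham counterpart of the Dixmier-Douady class that Alekseev and Meinrenken attach to $L$ \cite{AM12}. It involves neither the bracket nor the twist, and it vanishes for the graph of any bivector (Section \ref{sec:class}). The criterion is the following (Section \ref{sec:regularity}):

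\begin{maintheorem}\label{thm:2}
For an admissible $\phi$-twisted Dirac manifold $(M,L)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $L$ is regular;
\item $\tau(L)=0$;
\item $\tau(L)$ vanishes on $\pi_3(M)$.
\end{enumerate}
These conditions hold if $L$ is twisted Poisson, and also if $\phi$ vanishes on $\pi_3(M)$.
\end{maintheorem}

When regularity fails, the singularities are arranged like those of the conjugacy classes of a compact group. Recall that an irreducible reduced affine root system has simple roots $a_0,\dots,a_l$, which are affine functions. There are unique coprime positive integers $n_j$, the \emph{marks}, for which $\sum n_ja_j$ is constant. We call this constant $\kappa>0$ the \emph{level}.

\begin{maintheorem}\label{thm:3}
Let $(M,L)$ be admissible and non-regular. Then there exist a reduced affine root system $\Phi$ with compact alcove $\aa$, a finite group $\Lambda$ of symmetries of $(\Phi,\aa)$, and a continuous surjection $\mu:M\to\aa/\Lambda$, constant on leaves and with connected fibers, such that:
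\begin{enumerate}[(i)]
\item if $\mu(x)=[p]$, then the coroot system of $\gg_x$ is isomorphic to $\{a\in\Phi: a(p)=0\}$;
\item for each irreducible component of $\Phi$, with marks $n_j$ and level $\kappa$, there are an integer $m\geq1$ and a map $h:\Sp^3\to M$ with
\[ \int_{\Sp^3}h^*\tau(L)=m\,(n_0+\dots+n_l),\qquad \int_{\Sp^3}h^*\phi=m\,\kappa. \]
\end{enumerate}
\end{maintheorem}

In the case of compact type, the Weyl group of $(M,L)$ introduced in \cite{CFM} is the affine Weyl group of $\Phi$ (Corollary \ref{cor:Weyl}).

One might hope that every compact integrable Poisson manifold which is locally of proper type is regular. By Theorem \ref{thm:2} this is true in corank one. In Section \ref{sec:examples} we show that it is false in every higher corank, and that the other hypotheses are needed as well.

\begin{maintheorem}\label{thm:4}
There exist compact, connected, non-regular Poisson manifolds which are:
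\begin{enumerate}[(i)]
\item locally of proper type and satisfy (a), (b) and (c);
\item integrable, with isotropy Lie algebras of compact type, and satisfy (a) and (b);
\item integrable and locally of proper type, of any given corank $r\geq 2$.
\end{enumerate}
\end{maintheorem}

Let us describe the proof and its sources. We work on the Weyl resolution of \cite{CFM}, which is closely related to Lytchak's resolution of singular Riemannian foliations \cite{Lytchak10}. In our setting there is no transverse integral affine structure and no symplectic volume. Instead, we follow the 2-spheres in the leaves that collapse at singular points, and we control their areas by the integrability criterion of Crainic and Fernandes \cite{CF03}. These spheres represent finitely many homology classes, because each of them gives a linear factor of one fixed polynomial. This way of counting hyperplanes is used in \cite[Section 11]{CFM} for the volume polynomial. It also appears in the study of projective manifolds with several $\mathbb{P}^1$-fibrations, see \cite{OSWW17} and especially \cite[Section 3]{GSB25}. Compactness then yields a relation with positive coefficients among the collapsing spheres. This relation produces a 3-sphere in $M$, which meets the singular locus positively.

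\section{The Local Normal Form and the Weyl Resolution}\label{sec:local}

In this section we extend the Weyl resolution to manifolds that are only locally of proper type, and we check that Riemannian groupoids give admissible manifolds.

Throughout, $M$ is connected. We use the bracket
\[ [v+\alpha,w+\beta]=[v,w]+\mathcal{L}_v\beta-i_w\d\alpha+i_wi_v\phi, \]
so the 2-form of a leaf $S$ satisfies $\d\omega_S+\phi|_S=0$. The isotropy Lie algebra $\gg_x=L_x\cap T^*_xM$ is the conormal space of the leaf through $x$.

\subsection{The local normal form}

\begin{proposition}\label{prop:local}
Let $(M,L)$ be locally of proper type, let $x\in M$ and set $\gg=\gg_x$. Then $x$ has a neighborhood $U\cong D\times O$, where $D$ is a ball, $O\subset\gg^*$ is an invariant ball and $x=(0,0)$, on which
\[ L=e^{\beta}(TD\times L_{\pi_{\gg^*}}),\qquad \phi=-\d\beta, \]
for some $\beta\in\Omega^2(U)$. Here $L_{\pi_{\gg^*}}$ is the graph of the linear Poisson structure.
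\end{proposition}

\begin{proof}
A local gauge transformation removes the twist. By Blohmann's splitting theorem \cite{Blohmann17}, $L$ is then locally a gauge transform of the product of a tangent bundle and a Poisson structure $\pi$. Splitting off a symplectic factor and absorbing it into the gauge transformation, we may assume that $\pi$ vanishes at $x$. Its linear part is $\pi_{\gg^*}$.

Write $\gg=[\gg,\gg]\oplus\zz$, where $\zz$ is the center. The smooth Levi decomposition of Monnier and Zung \cite[Theorem 1.1]{MZ04}, applied to the compact semisimple algebra $[\gg,\gg]$, gives coordinates $(\eta,z)\in[\gg,\gg]^*\oplus\zz^*$ in which
\[ \pi=\pi_{[\gg,\gg]^*}+\tfrac12\sum F_{ij}(\eta,z)\,\partial_{z_i}\wedge\partial_{z_j}. \]
Let $r$ be the corank. Consider the dense set of points where $\eta$ is regular and $\pi$ has locally constant rank. There the isotropy Lie algebra is abelian of dimension $r-\rank(F_{ij})$. Its rank must be $r$, so $F_{ij}=0$.
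\end{proof}

Hence the set $M^\reg$ of points with abelian isotropy is open and dense, and $L$ is regular if and only if $M^\reg=M$. We call $x$ \textbf{subregular} if $[\gg_x,\gg_x]\cong\su(2)$.

\subsection{The resolution}
Let $(M,L)$ be locally of proper type, of corank $r$. As in \cite{CFM}, we set
\[ \hM:=\{(x,\tt):\tt\subset\gg_x\text{ a maximal torus}\}\subset \mathrm{Gr}_r(T^*M),\qquad \res(x,\tt):=x. \]
Let $U$ be as in Proposition \ref{prop:local}, let $G$ be a compact connected group integrating $\gg$, and let $T\subset G$ be a maximal torus. By \cite[Example 4.3]{CFM}, $\res^{-1}(U)$ is a closed submanifold of $\mathrm{Gr}_r(T^*U)$ with universal covering
\begin{equation}\label{eq:chart}
D\times G/T\times(O\cap\tt^*)\to\res^{-1}(U),\qquad (q,gT,\xi)\mapsto\big((q,\Ad^*_g\xi),\Ad_g\tt\big).
\end{equation}
We call \eqref{eq:chart} a \textbf{model chart}. The following facts can be read off from these charts.
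\begin{enumerate}
\item[(R1)] $\hM$ is a connected manifold and $\res$ is proper. It is a diffeomorphism over $M^\reg$, whose preimage is dense.
\item[(R2)] The level sets of $\xi$ are the plaques of a regular foliation $\hF$, whose leaves are the preimages $\res^{-1}(S)$ of the leaves of $L$. The forms $\res^*\omega_S$ define a smooth leafwise 2-form $\widehat\omega$. In a model chart it equals $\res^*\beta+\omega_\xi$, where $\omega_\xi$ is the pullback to $G/T$ of the symplectic form of the coadjoint orbit of $\xi$.
\item[(R3)] Pullback by $\res$ identifies the tautological bundle, with fiber $\tt$ at $(x,\tt)$, with the conormal bundle $\nu^*(\hF)$. In a model chart it sends $\Ad_gv$ to $\d\langle\xi,v\rangle$.
\end{enumerate}
By (R3), a metric on $M$ induces a smooth metric on $\nu^*(\hF)$.

\subsection{Riemannian groupoids}\label{sec:Riemannian}
The leaves of $L$ form a \emph{singular Riemannian foliation} if a geodesic orthogonal to one leaf is orthogonal to every leaf it meets. In that case the leaves of maximal dimension fill an open dense set, on which the transverse metric is holonomy invariant \cite[Chapter 6]{Molino88}.

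\begin{proposition}\label{prop:Riemannian}
Let $M$ be compact and let $\cG\tto M$ be a Lie groupoid integrating $L$. Assume that $\s$ and $\t$ are both Riemannian submersions for some metrics on $\cG$ and $M$. Then $(M,L)$ is admissible.
\end{proposition}

Every Riemannian groupoid in the sense of \cite{HF18} has such metrics, and it is proved there that all Hausdorff proper groupoids are Riemannian. So the proposition applies to manifolds of compact type.

\begin{proof}
Let $g$ be an arrow with source $x$, let $v\in T_xM$ be orthogonal to the leaf $S$, and let $w(g,v)\in T_g\cG$ be its $\s$-horizontal lift. This vector is orthogonal to
\[ (\d\s)^{-1}(TS)=\ker\d\s+\ker\d\t=(\d\t)^{-1}(TS), \]
so it is also $\t$-horizontal. Its image under $\d\t$ is the result $g\cdot v$ of the normal action, which is therefore orthogonal. The normal representation of $\gg_x$ is the coadjoint one, so $\gg_x$ is of compact type.

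The geodesic with initial velocity $w(g,v)$ stays horizontal for both $\s$ and $\t$. Hence its projection $\exp(tv)$ is orthogonal to the leaves for small $t$. The set of times at which a geodesic is orthogonal to the leaves is thus open. It is also closed, so (a) holds.

Let $r$ be the smallest codimension of a leaf. For small $v$, the map $g\mapsto\exp_g w(g,v)$ is an immersion near the unit of the isotropy group $\cG_x$. It sends the stabilizer of $v$ into the isotropy group at $\exp(v)$, so $\dim\gg_{\exp(v)}\geq\rank\gg_x$. The points $\exp(v)$ form a transversal to $S$, which meets leaves of codimension $r$. Therefore $r\geq\rank\gg_x$. On the other hand, the transverse Poisson structure at $x$ has linear part $\pi_{\gg_x^*}$, so for small $t\neq0$ its rank at $t\xi$ is at least the rank of $\pi_{\gg_x^*}$ at $\xi$. Taking $\xi$ regular gives $r\leq\rank\gg_x$.
\end{proof}

\section{The Variation of Areas}\label{sec:areas}

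In this section $M$ is compact and $L$ is integrable and locally of proper type. We study 2-spheres in the leaves of $\hF$. For $y\in\hM$, we denote by $F_y$ the universal cover, based at $y$, of the leaf through $y$. It is the source fiber of the monodromy groupoid $\Mon(\hF)$, and $\pi_2(F_y)=H_2(F_y,\Z)$.

\subsection{The monodromy covector}
Extend $\widehat\omega$ to a 2-form on $\hM$, denoted by the same letter. The closed 3-form $\psi:=\d\widehat\omega+\res^*\phi$ vanishes on the leaves. Let $f:\Sp^2\to\hM$ be a leafwise sphere based at $y$. A normal vector $v$ at $y$ extends uniquely to a Bott-parallel normal field along $f$, and we set
\[ \lambda(f)(v):=\int_{\Sp^2}f^*(i_v\psi),\qquad \area(f):=\int_{\Sp^2}f^*\widehat\omega. \]
Since $i_v\psi$ is a closed form on $F_y$, we obtain a homomorphism $\lambda:\pi_2(F_y)\to\nu_y^*(\hF)$.

A map from a compact simply connected manifold into a leaf can be pushed to the nearby leaves. So $f$ extends to a smooth family of leafwise spheres $f_{y'}$, based at the points $y'$ near $y$. The 1-form $y'\mapsto\lambda(f_{y'})$ is a fiber integral of $\psi$, hence it is smooth and closed. For a smooth path of leafwise spheres $f_t$ with base points $\gamma(t)$, Stokes' theorem gives
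\begin{equation}\label{eq:variation}
\int_{t_0}^{t_1}\lambda(f_t)(\dot\gamma(t))\,\d t=\area(f_{t_1})-\area(f_{t_0})+\int_{[t_0,t_1]\times\Sp^2}(\res\circ f)^*\phi.
\end{equation}

The next lemma is the only place where integrability is used.

\begin{lemma}\label{lem:gap}
There is $\varepsilon>0$ such that every leafwise sphere $f$ has $\lambda(f)=0$ or $|\lambda(f)|\geq\varepsilon$. In particular, in a connected family of leafwise spheres, $\lambda$ vanishes everywhere or nowhere.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.1]{CF03}, a Lie algebroid is integrable if and only if the non-zero elements of its monodromy groups $N_x\subset\gg_x$ are, locally in $x$, bounded away from zero. Since $M$ is compact, there is a global bound $\varepsilon$.

If the anchor has a splitting along the leaf with center-valued curvature, then $N_x$ consists of the integrals of that curvature over leafwise spheres \cite[Lemma 3.6]{CF03}. Over $M^\reg$ the isotropy is abelian, and the splitting $v\mapsto v+i_v\widehat\omega$ has curvature $(v,w)\mapsto\pm\,i_wi_v\psi$. So $N_x$ is the image of $\lambda$, which proves the bound over $M^\reg$. It follows everywhere by applying it to the spheres $f_{y'}$ and using (R1).
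\end{proof}

\subsection{Vanishing classes}
Each root $\alpha$ of $(\gg,\tt)$ determines a sphere $\Sp_\alpha\subset G/T$, namely the orbit of the corresponding copy of $\SU(2)$. We normalize the coroot $\alpha^\vee\in\tt$ to generate the integral lattice of that $\SU(2)$, and we orient $\Sp_\alpha$ so that
\[ \int_{\Sp_\alpha}\omega_\xi=\langle\xi,\alpha^\vee\rangle. \]
The assignment $\alpha^\vee\mapsto[\Sp_\alpha]$ extends to an isomorphism $\tt\cap[\gg,\gg]\cong H_2(G/T,\R)$.

For $y=(x,\tt)$, the fiber $\res^{-1}(x)$ lies in a leaf. Its universal cover, the flag manifold of $\gg_x$, therefore maps to $F_y$. The images of the classes $[\Sp_\alpha]$ will be called the \textbf{vanishing classes} at $y$. They form a subset
\[ R_y\subset H_2(F_y,\R). \]
If $y=(q,gT,\xi)$ is any point of a model chart, then the plaque through $y$ is simply connected. So every root $\alpha$ of $\gg$ gives a class $\sigma_\alpha\in H_2(F_y,\R)$, represented by $\{q\}\times g\Sp_\alpha\times\{\xi\}$.

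\begin{lemma}\label{lem:chart}
In a model chart one has
\[ \lambda(\sigma_\alpha)=\d\langle\xi,\alpha^\vee\rangle,\qquad R_y=\{\sigma_\alpha:\langle\xi,\alpha^\vee\rangle=0\}. \]
In particular, $R_y$ is isomorphic to the coroot system of $\gg_{\res(y)}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:variation} to a path of spheres $\{q\}\times g\Sp_\alpha\times\{\xi\}$. The contributions of $\beta$ and of $\phi=-\d\beta$ cancel, which gives the first formula. The component through $y$ of the fiber of $\res$ is $\{q\}\times gG_\xi/T\times\{\xi\}$, and the roots of $G_\xi$ are those with $\langle\xi,\alpha^\vee\rangle=0$. This gives the second formula. The first one also shows that $H_2(G/T,\R)\to H_2(F_y,\R)$ is injective.
\end{proof}

Suppose now that $y$ lies over a subregular leaf $S$. The algebras $[\gg_x,\gg_x]$, $x\in S$, form a Euclidean vector bundle $E\to S$ of rank 3, oriented by the bracket, and $\res^{-1}(S)$ is its projectivization. If $\widetilde E$ denotes the pullback of $E$ to the universal cover $\widetilde S$, then $F_y$ is the unit sphere bundle
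\begin{equation}\label{eq:sphere:bundle}
F_y=\Sp(\widetilde E)\to\widetilde S.
\end{equation}
In this case $R_y=\{\pm\sigma\}$, where $\sigma$ is the class of the fiber.

\subsection{Transport of spheres}

\begin{proposition}\label{prop:transport}
If $(M,L)$ is admissible and non-regular, then $\hF$ is a Riemannian foliation. Consequently, $\s:\Mon(\hF)\to\hM$ is a locally trivial fibration.
\end{proposition}

\begin{proof}
The second claim holds for every Riemannian foliation of a compact manifold \cite{Alcalde89}. For the first, we go through the three cases.

(a) The induced metric on $\nu^*(\hF)$ is Bott-parallel over $M^\reg$. By density it is Bott-parallel everywhere.

(b) By (R2), the leaves of $\hF$ are closed, hence compact, and its leaf space is Hausdorff. Such a foliation has finite holonomy groups \cite{Epstein76}. Its leaf space is then an orbifold \cite{MM03}, and an orbifold metric makes $\hF$ Riemannian.

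(c) Let $N\to\hM$ be the co-orientation double cover of $\hF$. We will show that all leaves of $N$ are compact with trivial holonomy, and then we conclude as in (b). Call a leaf $Y\subset N$ \emph{good} if it is compact and there is a $\pi_1(Y)$-invariant class $\sigma\in\pi_2(Y)$ with $\lambda(\sigma)\neq0$.

Good leaves exist. Indeed, the singular points have isotropy $\su(2)$, so by Proposition \ref{prop:local} a component of the singular locus is a compact leaf $S$. By (R3) its preimage in $N$ is $\Sp(E)$, and this leaf is good by Lemma \ref{lem:chart}. We also see that $N$ is connected.

A good leaf $Y$ has trivial holonomy. Indeed, pushing $\sigma$ to the nearby leaves gives a nowhere vanishing 1-form $\lambda$ on a small transversal. For a loop $\gamma$ in $Y$, a homotopy from $\gamma\cdot\sigma$ to $\sigma$ can also be pushed to the nearby leaves, so this form is invariant under the holonomy of $\gamma$. A germ of diffeomorphism of $(\R,0)$ preserving a nowhere vanishing 1-form is the identity. By Reeb stability, the foliation is a product near $Y$, and the nearby leaves are good.

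Finally, consider a transverse path whose leaves $Y_t$ are good for $t<t_0$. In codimension one, the union of the compact leaves of a compact manifold is closed \cite{Haefliger62}, so $Y_{t_0}$ is compact. The holonomy maps of a finite set of generators of $\pi_1(Y_{t_0})$ are increasing, and they fix every $t<t_0$ close to $t_0$. Otherwise, iterating one of them or its inverse would give infinitely many points of the compact leaf $Y_t$ on a compact transversal. Hence the foliation is a product on a one-sided collar of $Y_{t_0}$, and Lemma \ref{lem:gap} shows that $Y_{t_0}$ is good. Any two leaves are joined by a chain of transverse paths, so all leaves are good.
\end{proof}

From now on, conditions (a)--(c) enter only through this proposition.

\section{The Affine Root System}\label{sec:roots}

In this section $(M,L)$ is admissible and non-regular. Let $X$ be the universal cover of $\hM$, with group of deck transformations $\Gamma$. By Proposition \ref{prop:transport}, the spaces $H_2(F_y,\R)$ form a local system. Over $X$ we identify all of them with a single $\Gamma$-module $H$. A smooth family of leafwise spheres represents a constant class in $H$. Thus each $v\in H$ defines a closed 1-form $\lambda_v$ on $X$, which vanishes on the leaves and depends linearly and equivariantly on $v$.

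\begin{theorem}\label{thm:roots}
There exist a Euclidean space $\A$ with an isometric action of $\Gamma$, a $\Gamma$-invariant reduced affine root system $\Phi$ on $\A$ with compact alcoves, and an equivariant trivial fibration $\ell:X\to\A$, constant on leaves and with connected fibers, such that:
\begin{enumerate}[(i)]
\item the linear part of each $a\in\Phi$ is a class $\sigma\in H$, and $\d(a\circ\ell)=\lambda_\sigma$;
\item $R_y$ is the set of linear parts of the roots that vanish at $\ell(y)$;
\item every reflection of $\Phi$ is induced by an element of $\Gamma$.
\end{enumerate}
\end{theorem}

We refer to \cite{Bourbaki,Macdonald72} for root systems and affine root systems. The proof occupies Sections \ref{sec:bundles}--\ref{sec:walls}.

\subsection{Sphere bundles with the same total space}\label{sec:bundles}
The following lemma replaces the volume polynomial. It requires no compactness and no finiteness of the Betti numbers.

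\begin{lemma}\label{lem:finite}
Let $F$ be a connected manifold. Only finitely many elements of $H_2(F,\R)$ occur as the fiber class of a presentation of $F$ as the unit sphere bundle of an oriented vector bundle of rank 3.
\end{lemma}

\begin{proof}
Let $k\leq\frac12\dim F$ be the largest integer such that $u^k\neq0$ for some $u\in H^2(F,\R)$. Choose $z\in H_{2k}(F,\R)$ such that $P(u):=\langle u^k,z\rangle$ is not identically zero.

Let $p:F\to Y$ be a sphere bundle as in the statement, with fiber class $\sigma$. The Euler class $e$ of its vertical tangent bundle is integral and satisfies $e(\sigma)=2$. By the Leray-Hirsch theorem, $H^*(F,\R)$ is a free $H^*(Y,\R)$-module with basis $1,e$. If $u(\sigma)=0$, then $u=p^*u'$ for some $u'$. The coefficient of $t$ in the identity $(u+te)^{k+1}=0$ gives $e\,u^k=0$, and hence $(u')^k=0$. So $P$ vanishes on the hyperplane annihilated by $\sigma$.

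Suppose there were $k+1$ pairwise non-proportional fiber classes. Restrict to a finite dimensional subspace of $H^2(F,\R)$ on which $P\neq0$ and on which these classes remain pairwise non-proportional. We obtain a non-zero polynomial of degree $k$ with $k+1$ distinct linear factors, which is impossible. Hence the fiber classes lie on at most $k$ lines. If $\sigma$ and $c\sigma$ are both fiber classes, pairing with the two Euler classes shows that $2c$ and $2/c$ are integers. This leaves finitely many values of $c$.
\end{proof}

\subsection{The finite root system}
We set
\[ R:=\bigcup_{y\in X}R_y\subset H,\qquad V:=\mathrm{Span}_\R(R). \]
If $y\in X$ is subregular, the corresponding fiber of $\res$ is a projective plane. Its non-trivial loop determines a deck transformation $r_y\in\Gamma$, and the points $y$ and $r_y(y)$ lie in the same leaf.

\begin{lemma}\label{lem:root:system}
$R$ is a finite, possibly non-reduced, root system in $V$, whose reflections are induced by the elements $r_y$. For each $y\in X$, the map $V\to\nu^*_y(\hF)$, $v\mapsto\lambda_v(y)$, is injective.
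\end{lemma}

\begin{proof}
By Lemma \ref{lem:chart}, each $\sigma\in R$ is a vanishing class at some subregular point $y$: it suffices to move $\xi$ to a generic point of the root hyperplane. So $\sigma$ is a fiber class of \eqref{eq:sphere:bundle}. The identifications with $H$ are induced by diffeomorphisms between the manifolds $F_y$, so $R$ is finite by Lemma \ref{lem:finite}.

Transport along a leafwise loop is induced by the corresponding deck transformation of $F_y$. For the loop defining $r_y$, this is the fiberwise antipodal map of \eqref{eq:sphere:bundle}. It fixes $H^2(\widetilde S,\R)$ and changes the sign of the vertical Euler class $e$. Therefore
\begin{equation}\label{eq:reflection}
r_y(v)=v-e(v)\,\sigma,\qquad v\in H.
\end{equation}
Since $R$ is $\Gamma$-invariant, $e(\sigma)=2$ and $e(R)\subset\Z$, we conclude that $R$ is a root system. In particular $\Z R$ is a lattice in $V$, and the coroots $e|_V$ span $V^*$.

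The subspace $K=\{v\in V:\lambda_v\equiv0\}$ is $\Gamma$-invariant, and by Lemma \ref{lem:chart} it contains no root. By \eqref{eq:reflection}, all coroots vanish on $K$, so $K=0$. The elements of $\Z R$ are represented by spheres, so Lemma \ref{lem:gap} gives $|\lambda_v(y)|\geq\varepsilon$ for all $y$ and all non-zero $v\in\Z R$. A linear map which embeds a lattice as a discrete subgroup is injective.
\end{proof}

\subsection{The walls}\label{sec:walls}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
We proceed in three steps.
\smallskip

\emph{Step 1: the fibration.} Let $\A:=V^*$, and choose $\ell:X\to\A$ whose components $\ell_v=\langle\ell,v\rangle$ satisfy $\d\ell_v=\lambda_v$ for $v\in V$. This map is constant on leaves, and it is a submersion by Lemma \ref{lem:root:system}. It is equivariant for an affine action of $\Gamma$ on $\A$. Since $\Gamma$ permutes the finite set $R$, the kernel $\Gamma_0$ of its action on $V$ has finite index. So $\Gamma$ preserves a Euclidean metric on $\A$, and $\Gamma_0$ acts by translations.

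The forms $\lambda_v$, $v\in V$, descend to the compact manifold $X/\Gamma_0$. Choose vector fields there which are dual to a basis of these forms. Their lifts to $X$ are complete, and composing their flows gives a diffeomorphism $\ell^{-1}(0)\times\A\cong X$ over $\A$. As $X$ is connected, so are the fibers of $\ell$.
\smallskip

\emph{Step 2: the roots.} For $\sigma\in R$, let $X_\sigma:=\{y\in X:\sigma\in R_y\}$. By Lemma \ref{lem:chart}, in any model chart lifted to $X$ this set is either empty or a single level set of $\ell_\sigma$. Hence $X_\sigma$ is closed, and it meets each level set of $\ell_\sigma$ in a relatively open subset. These level sets are connected by Step 1. It follows that $X_\sigma=\ell_\sigma^{-1}(C_\sigma)$ for a non-empty, closed and discrete subset $C_\sigma\subset\R$. We define
\[ \Phi:=\{\sigma-c:\ \sigma\in R,\ c\in C_\sigma\}. \]
This is a $\Gamma$-invariant set of affine functions on $\A$ satisfying (i) and (ii).

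Given $a\in\Phi$, choose $y$ such that $\ell(y)$ is a generic point of the hyperplane $\{a=0\}$. Then $y$ is subregular. The element $r_y$ fixes $\ell(y)$, so by \eqref{eq:reflection} it acts on $\A$ as the orthogonal reflection in that hyperplane. This proves (iii), and shows that $\Phi$ is stable under its reflections. The group they generate acts properly, since its linear part is finite and its translations preserve every $C_\sigma$.
\smallskip

\emph{Step 3: periodicity.} The function $\ell_\sigma$ has no critical points, so it cannot descend to the compact manifold $X/\Gamma_0$. Hence each $C_\sigma$ is invariant under a non-zero translation. It follows that $\Phi$ spans the affine functions and that the components of the complement of its hyperplanes are bounded. Its Cartan numbers are those of $R$, so $\Phi$ is an affine root system with compact alcoves. It is reduced because every $R_y$ is reduced.
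\end{proof}

\subsection{The Weyl group}
For manifolds of compact type, Theorem \ref{thm:roots} identifies the Weyl group $\cW$ defined in \cite{CFM}. This will not be needed later.

\begin{corollary}\label{cor:Weyl}
The Weyl group of a non-regular twisted Dirac manifold of compact type is isomorphic to the affine Weyl group of $\Phi$.
\end{corollary}

\begin{proof}
We use the following facts from \cite[Sections 6 and 7]{CFM}. Let $\Gamma_1\subset\Gamma$ be the normal subgroup generated by the leafwise loops with trivial holonomy. Then $\cW\subset\Gamma/\Gamma_1$ is generated by the classes of the $r_y$. It acts freely on the set of chambers, i.e., of components of the regular locus in the leaf space of $X/\Gamma_1$.

Each generator of $\Gamma_1$ fixes an open subset of $\A$, so it acts trivially on $\A$. Thus $\cW$ maps onto the affine Weyl group of $\Phi$. The chambers are the preimages of the open alcoves, since $\ell$ has connected fibers. An element of the kernel therefore preserves every chamber, and so it is trivial.
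\end{proof}

\section{The Class of Degree Three}\label{sec:class}

In this section we define $\tau(L)$ and show that it counts intersections with the singular locus. We assume that $M$ is compact. Integrability plays no role here.

\subsection{Definition and first properties}
Use a metric to identify $T^*M$ with $TM$. There is a unique orthogonal automorphism $A$ of $TM$ such that
\[ L=\{\big((1-A)v,(1+A)v\big):v\in TM\}, \]
see \cite[Section 2]{AM12}. Note that $\ker(1-A_x)=\gg_x$.

Fix a metric connection $\nabla$. For any orthogonal automorphism $B$, let $\cs(B)$ be the Chern-Simons 3-form of the pair $(\nabla,B^{-1}\nabla B)$, for a fixed non-zero multiple of the trace form. That multiple will be chosen in Proposition \ref{prop:residue}. We recall the standard properties of this form:
\begin{enumerate}[$\bullet$]
\item It is closed, and its class depends only on the homotopy class of $B$. Moreover, $[\cs(B^2)]=2[\cs(B)]$.
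\item It vanishes on any open set where $B=1$.
\item If $B=1$ near the boundary of a 3-ball, then the integral of $\cs(B)$ over the ball is a fixed non-zero multiple of $\int\tr(B^{-1}\d B)^3$, computed in any orthonormal frame. This number depends only on the class of $B$ in $\pi_3(\mathrm{O}(n))$, and it is non-zero for a generator of $\pi_3(\SO(3))$.
\end{enumerate}
We set
\[ \tau(L):=[\cs(A)]\in H^3(M,\R). \]
By homotopy invariance, this class does not depend on the metric.

The class can be localized as follows. Given $0<\delta<\pi$, choose a smooth odd non-decreasing function $\rho$ on $[-\pi,\pi]$ with $\rho(\theta)=2\pi$ for $\theta\geq\delta$, and set $\chi(e^{i\theta})=e^{i\rho(\theta)}$. Then $\chi(A)$ is a smooth orthogonal automorphism. Interpolating linearly between $\rho(\theta)$ and $2\theta$ gives a homotopy from $\chi(A)$ to $A^2$, so
\begin{equation}\label{eq:localize}
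2\,\tau(L)=[\cs(\chi(A))].
\end{equation}
On a compact set where $\dim\gg_x$ is constant, the eigenvalues of $A$ other than 1 stay away from 1. So $\chi(A)=1$ on that set if $\delta$ is small enough.

\begin{lemma}\label{lem:vanishing}
If $L$ is regular, or if it is the graph of a bivector, then $\tau(L)=0$.
\end{lemma}

\begin{proof}
In the first case $\chi(A)=1$ on $M$ for small $\delta$. In the second case, rescaling the bivector to zero gives a homotopy from $A$ to $1$.
\end{proof}

\subsection{The residue formula}
Assume that $(M,L)$ is locally of proper type, and consider the normal form at a subregular point, where $\gg^*=\su(2)^*\oplus\zz^*$. By a \textbf{positive normal ball} we mean a small closed ball centered at the origin of the factor $\su(2)^*$, oriented so that its boundary has the symplectic orientation of a coadjoint orbit.

\begin{proposition}\label{prop:residue}
There is a universal normalization of $\tau$ with the following property. If a smooth 3-cycle has the form $z=\sum_j k_jB_j+z'$, where the $B_j$ are positive normal balls and $z'$ is a chain in $M^\reg$, then
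\[ \langle\tau(L),z\rangle=\sum_jk_j. \]
\end{proposition}

\begin{proof}
For small $\delta$ we have $\chi(A)=1$ near the support of $z'$ and near each $\partial B_j$. By \eqref{eq:localize}, it suffices to show that the integral of $\cs(\chi(A))$ over a positive normal ball is a universal non-zero number.

On the domain of the normal form, deform $\beta$ to zero and the metric to a Euclidean product metric, standard on $\su(2)^*\cong\R^3$. The spaces $\gg_x$ do not change. So, for small $\delta$, the identity $\chi(A)=1$ holds near the boundary of the ball throughout the deformation, and the integral is unchanged.

At the end of the deformation, $A$ equals $-1$ on $TD$ and $1$ on $\zz^*$. On $\su(2)^*$ it is the Cayley transform of the linear Poisson structure. At the point $\eta$, this is a rotation about the axis $\eta$ through the angle $2\arctan|\eta|$. Hence $\chi(A)$ is the identity on the first two summands. On the third it is the rotation about $\eta$ through the angle $\rho(2\arctan|\eta|)$, which goes from $0$ at the center to $2\pi$ at the boundary. Its lift to $\SU(2)$ collapses the boundary to a point and has degree $\pm1$. So $\chi(A)$ represents a generator of $\pi_3(\SO(3))$, and it is the same generator for all positive normal balls.
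\end{proof}

\section{Compactness and Regularity}\label{sec:regularity}

We now combine the last two sections to prove Theorems \ref{thm:1}--\ref{thm:3}.

\subsection{The non-regular case}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\Phi$ and $\ell:X\to\A$ be as in Theorem \ref{thm:roots}, and fix a closed alcove $\aa$. The image of $\Gamma$ in the isometry group of $\A$ preserves $\Phi$ and contains the affine Weyl group, for which $\aa$ is a fundamental domain. Let $\Lambda$ be the stabilizer of $\aa$ in this image. It is finite because $\aa$ is a compact polytope, and $\A/\Gamma=\aa/\Lambda$.

The map $\ell$ descends to $\hM\to\aa/\Lambda$. The latter is constant on the fibers of the proper map $\res$, so it descends to a continuous surjection $\mu:M\to\aa/\Lambda$. The fiber $\mu^{-1}([p])$ is the image of $\ell^{-1}(p)$, hence it is connected. Item (i) follows from Theorem \ref{thm:roots} (ii) and Lemma \ref{lem:chart}.

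For item (ii), let $a_0,\dots,a_l$ be the simple roots, relative to $\aa$, of an irreducible component. Denote their linear parts by $\sigma_j$, so that
\begin{equation}\label{eq:relation}
\sum_jn_ja_j=\kappa,\qquad\sum_jn_j\sigma_j=0\ \text{ in }H.
\end{equation}
The set $X_\aa:=\ell^{-1}(\mathrm{int}\,\aa)$ is connected and saturated, and it lies over $M^\reg$. Fix $y_*\in X_\aa$. We construct the sphere in three steps.
\smallskip

\emph{Step 1: one ball for each wall.} Choose $y_j\in X$ such that $\ell(y_j)$ is an interior point of the facet $\aa\cap\{a_j=0\}$. Then $y_j$ is subregular. In a model chart centered at $y_j$, we have $\sigma_j=\sigma_\alpha$ for one of the two roots $\alpha$, and $a_j\circ\ell=\langle\xi,\alpha^\vee\rangle$. Take a small $\xi_0\in\tt^*\cap\su(2)^*$ with $\langle\xi_0,\alpha^\vee\rangle>0$, and consider the leafwise spheres
\[ f^j_t=\{0\}\times\Sp_\alpha\times\{t\xi_0\},\qquad 0\leq t\leq1. \]
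For $t>0$ they lie in $X_\aa$. The map $\res$ collapses $f^j_0$ to a point, and the image of the whole family is a positive normal ball.

Using Proposition \ref{prop:transport}, prolong the family for $1\leq t\leq2$ along a path in $X_\aa$ that ends at $y_*$. The final sphere $f^j_2:\Sp^2\to F_{y_*}$ represents $\sigma_j$. Since $X$ is simply connected, the map $X\to M$ lifts to the universal cover $\widetilde M$. So the family $f^j_t$, $0\leq t\leq2$, defines a map $\Theta_j$ from a 3-ball to $\widetilde M$. By \eqref{eq:variation} and Theorem \ref{thm:roots} (i),
\begin{equation}\label{eq:thimble}
\int_{\Theta_j}\phi=a_j(\ell(y_*))-\area(f^j_2).
\end{equation}

\emph{Step 2: closing up.} By \eqref{eq:relation}, there are an integer $m\geq1$ and a smooth integral 3-chain $c$ in $F_{y_*}$ with $\partial c=m\sum n_jf^j_2$. Mapping $c$ to $\widetilde M$, we obtain a cycle
\begin{equation}\label{eq:cycle}
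z:=m\sum_jn_j\Theta_j-c.
\end{equation}
As $\widetilde M$ is simply connected, the Hurewicz map $\pi_3(\widetilde M)\to H_3(\widetilde M,\Z)$ is onto. So $z$ is homologous to a sphere. Let $h$ be its projection to $M$.
\smallskip

\emph{Step 3: the periods.} Outside the normal balls, $z$ lies over $M^\reg$. Proposition \ref{prop:residue} gives $\langle\tau(L),z\rangle=m\sum n_j$. Since $\phi=-\d\omega_S$ on a leaf $S$, we have
\[ \int_c\phi=-m\sum_j n_j\area(f^j_2). \]
Together with \eqref{eq:thimble} and \eqref{eq:relation}, this gives
\[ \int_z\phi=m\sum_jn_ja_j(\ell(y_*))=m\kappa.\qedhere \]
\end{proof}

\subsection{The regularity theorems}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Lemma \ref{lem:vanishing} shows that (i) implies (ii), and that (ii) holds for twisted Poisson structures. Clearly (ii) implies (iii). If $L$ is not regular, Theorem \ref{thm:3} provides an element of $\pi_3(M)$ on which both $\tau(L)$ and $\phi$ are positive. This proves the remaining assertions.
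\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
We may assume that the base $M$ is connected. Let $L$ be the induced twisted Dirac structure, which is admissible by Proposition \ref{prop:Riemannian}. If $\Omega$ is non-degenerate, then $L$ is the graph of a bivector \cite{BCWZ}, and Theorem \ref{thm:2} applies.

If $\Omega$ is closed, then $\s^*\phi=\t^*\phi$. Contracting this identity with $\ker\d\s$, we find that $i_v\phi=0$ for every $v$ tangent to a leaf. Suppose that $L$ is not regular, and consider the cycle \eqref{eq:cycle}. Each $\Theta_j$ is swept out by leafwise spheres and $c$ lies in a leaf, so $\int_z\phi=0$. This contradicts $\int_z\phi=m\kappa>0$.
\end{proof}

The same proof shows that Theorem \ref{thm:1} holds for every Riemannian twisted presymplectic groupoid with compact base.

\section{Some Examples}\label{sec:examples}

We first discuss the basic non-regular example, and then we prove Theorem \ref{thm:4}.

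\subsection{Conjugacy classes}

\begin{example}\label{ex:Cartan}
The Cartan-Dirac structure $L_G$ of a compact Lie group is spanned by the sections
\[ (v^L-v^R)+\tfrac12\langle v^L+v^R,\cdot\,\rangle,\qquad v\in\gg. \]
Hence $L_G\cap T_gG\cong\ker(\Ad_g+1)$, and $L_G$ is the graph of a bivector only where $\Ad_g+1$ is invertible (cf.~\cite{SW01}). If $g\in\SU(2)$ has trace zero, then $\Ad_g$ is a rotation through the angle $\pi$. So $L_{\SU(2)}$ is not twisted Poisson, and its 2-form vanishes identically on that conjugacy class. By Theorem \ref{thm:1}, no gauge transformation makes it twisted Poisson.

Here the alcove is an interval, both marks equal 1, and the sphere of Theorem \ref{thm:3} is $\SU(2)$ itself. The two singular points $\pm I$ each contribute $1$ to $\tau(L_{\SU(2)})$.
\end{example}

\subsection{The hypotheses cannot be omitted}
Write $\Sp^3=\{(u,s)\in\R^3\times\R:|u|^2+s^2=1\}$. Let $\pi_0$ be the Poisson structure with $\{u_i,u_j\}=\epsilon_{ijk}u_k$ for which $s$ is a Casimir. Its leaves are the two poles and the parallel spheres, so conditions (a) and (b) hold. We test integrability by the criterion recalled in the proof of Lemma \ref{lem:gap}. By \eqref{eq:variation}, along a family of spherical leaves the monodromy group is generated by the differential of the area. Along a leaf with $\pi_2=0$ it is trivial.

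\begin{proof}[Proof of Theorem \ref{thm:4}]
(i) The isotropy Lie algebras of $\pi_0$ are $\su(2)$ at the poles and $\R$ elsewhere. So $\pi_0$ is locally of proper type and has corank one. This well-known example is not integrable, since the area $4\pi|u|$ has a maximum at the equator.

(ii) The structure $(1+s)\pi_0$ has the same leaves as $\pi_0$. Its isotropy Lie algebras are $\su(2)$ at $s=1$, the abelian algebra $\R^3$ at $s=-1$, and $\R$ elsewhere. The leaf $s=\cos t$ has area $4\pi\tan(t/2)$, whose derivative is at least $2\pi$. So this structure is integrable.

(iii) We adapt Reeb's example of a codimension two foliation in which spheres degenerate to planes \cite{Reeb52}. Let $\theta$ be the angle on $\Sp^1$ and set $b:=s^2+u_3^2$. On $\Sp^3\times\Sp^1$ consider the bivector $\pi$ for which $s$ is a Casimir and
\[ \{u_i,u_j\}=b\,\epsilon_{ijk}u_k,\qquad\{\theta,u_1\}=-u_2,\qquad\{\theta,u_2\}=u_1,\qquad\{\theta,u_3\}=0. \]
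It is well defined, since $|u|^2$ is also a Casimir of these brackets. On $\{s\neq0\}$ the angle
\[ \vartheta:=\theta+s^{-1}\arctan(u_3/s) \]
commutes with all the $u_i$. Using $\vartheta$ in place of $\theta$, we find that $\pi$ is there the product of $b\,\pi_0$ with the zero structure on the circle. Since $\pi_0$ has rank at most 2, this product is Poisson. By density, $\pi$ is a Poisson structure of rank at most 2 on $\Sp^3\times\Sp^1$.

The bivector $\pi$ vanishes exactly along the two circles $\{u=0\}$, where the isotropy is $\su(2)\oplus\R$. Elsewhere the isotropy is the abelian algebra $\R^2$. So $\pi$ is non-regular and locally of proper type, of corank 2.

The leaves in $\{s=0\}$ are the torus $\{u_3=0\}$ and the planes on which $\theta-1/u_3$ is constant. They have $\pi_2=0$. The leaves with $|s|=\cos t$, $0<t<\pi/2$, are spheres of area
\[ 2\pi\int_{-\sin t}^{\sin t}\frac{\d u_3}{\cos^2t+u_3^2}=\frac{4\pi t}{\cos t}. \]
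The derivative of this function is at least $4\pi$, so $\pi$ is integrable. Multiplying by a torus with the zero Poisson structure gives examples of every corank $r\geq2$.
\end{proof}

\section{Open Problems}\label{sec:open}

We end with two questions that our methods leave unanswered. The example on $\Sp^3\times\Sp^1$ has non-compact leaves, while condition (b) is in general stronger than compactness of the leaves.

\begin{problem}
Let $(M,\pi)$ be compact, integrable and locally of proper type, with all leaves compact. Must $\pi$ be regular?
\end{problem}

In examples (ii) and (iii) of Theorem \ref{thm:4}, the source fibers of the source 1-connected integration change their topology.

\begin{problem}
Let $\cG\tto M$ be a symplectic groupoid with compact base, whose source map is a locally trivial fibration. Can an isotropy Lie algebra of $\cG$ contain $\su(2)$?
\end{problem}

\end{document}
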